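\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\vev}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Causality, Transport of Null Energy and\\[4pt] Sharper Bounds on $a/c$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf\small Abstract}
\medskip

{\small In this note we strengthen the averaged null energy condition (ANEC) and the conformal collider bounds that follow from it. Comparing modular Hamiltonians on two different null planes, we find a state independent inequality, linear in the stress tensor, which implies the ANEC and is not implied by it. It says that the distribution of null energy moves a mean square distance no larger than the elapsed proper time. In a four dimensional CFT we then use the algebra of light-ray operators to turn the same structure into an exact sum rule for energy correlators, with non-negative terms that vanish for conserved currents. The sum rule narrows the windows $\frac13\le\frac ac\le\frac{31}{18}$ and, for $\mathcal N=1$, $\frac12\le\frac ac\le\frac32$ by an explicit function of the twist of spin 4 operators. No OPE coefficient has to be known and no large $N$ limit is taken. It also improves the interference bound on the coupling of a heavy scalar to two stress tensors by a factor of order $\Delta^2$.}

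\section{Introduction}

Much of what we know about the stress tensor of a general quantum field theory comes from one inequality: the energy integrated along a complete light ray cannot be negative. In a four dimensional CFT this integral is the reading of a calorimeter, and its positivity gives \cite{HM}
\begin{equation}\label{windows}
\frac13\le\frac ac\le\frac{31}{18}\,,\qquad\qquad \frac12\le\frac ac\le\frac32\quad\textrm{for }\mathcal N=1 .
\end{equation}
Following \cite{Brigante}, Hofman \cite{Hofman} showed that the supersymmetric window is precisely the range in which Gauss-Bonnet gravity respects boundary causality in black hole and shock wave backgrounds (see also \cite{BM}). He also argued that the positivity should hold in every UV complete theory. Both the ANEC \cite{FLPW,HKT} and the collider bounds \cite{HLMPR} have since been proved.

There are two directions in which one would like to go further. The first concerns the energy condition itself. Classically, the statement that energy does not travel faster than light is the dominant energy condition, which is stronger than the null one. Quantum versions have been formulated in \cite{Wall,HLM}, but they contain entropy terms that depend non-linearly on the state. We will find a version which, like the ANEC, is the positivity of an operator linear in $T_{\mu\nu}$. On a null plane with generator $\partial_v$ and transverse coordinates $y$,
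\begin{equation}\label{main1}
\int dv\,d^{d-2}y\;T_{v\mu}\,\xi_f^\mu\ \ge\ 0\,,\qquad \xi_f=\partial_u+\partial_if\,\partial_i+\tfrac12|\nabla f|^2\,\partial_v\,,
\end{equation}
for an arbitrary function $f(y)$. Here $\xi_f$ is the second null normal of the surface $v=f(y)$. For $f=0$ this is the spectrum condition, and for large $f$ it becomes the ANEC.

The second direction concerns (\ref{windows}). Free fields saturate these bounds, so any improvement has to involve some measure of the interactions. Saturation was tied to free theories in \cite{Zhib,Meltzer}. For large $N$ theories with a large higher spin gap one knows that $|a-c|/c\lesssim\Delta_{\rm gap}^{-2}$ \cite{CEMZ,AHKT,CLPS}. The best result we know for general theories is that of Chang and C\'ordova \cite{CC}. They asked whether the endpoints of (\ref{windows}) can be replaced by functions of the twist $\tau_4$ of the leading spin 4 operator. They found bounds that depend on $\tau_4$ and also on the OPE coefficients $\lambda_{TT\mathcal O_4}$, and pointed out that their method gives no improvement without the latter.

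We answer this question by showing that
\begin{equation}\label{main2}
\frac{8-5\sigma}{9}\le\frac ac\le\frac{37+25\sigma}{36}\,,\qquad \sigma=\Big(1+\frac{3\bar\delta}{98}\Big)^{-1/2},
\end{equation}
and that, with $\mathcal N=1$ supersymmetry,
\begin{equation}\label{main3}
\Big|1-\frac ac\Big|\le\frac12\Big(1+\frac{9\bar\delta}{245}\Big)^{-1/2}.
\end{equation}
The number $\bar\delta$ is an average over operators of spin at least 4 in the $T\times T$ OPE. It is bounded below by the spectrum alone. If the spin 4 primaries, including those of mixed symmetry, have twist at least $\tau$, with $2\le\tau\le4$, then $\bar\delta\ge(\tau-2)(\tau+6)$. Knowing only $\tau_4$, we still have $\bar\delta\ge\min\{(\tau_4-2)(\tau_4+6),1\}$. Setting $\bar\delta=0$ gives back (\ref{windows}).

We rely on two results from the literature in addition to standard collider kinematics. The inequality (\ref{main1}) uses the modular Hamiltonian of null cuts \cite{CTT}. The bounds (\ref{main2}) and (\ref{main3}) use the light-ray algebra of \cite{CS}. We work at the level of rigor of those papers, and understand operator relations as holding between states created by local operators.

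The plan is as follows. Section \ref{known} states the results that we borrow. Section \ref{transport} derives (\ref{main1}), its finite version, and its independence from the ANEC. Section \ref{sumrule} derives the sum rule, and section \ref{bounds} extracts the bounds. Section \ref{disc} contains a discussion.

\section{Some results for light-ray operators}\label{known}

We write $ds^2=-2\,du\,dv+dy^2$ and call $\Sigma_u$ the plane of constant $u$. The charge of a Killing vector is $Q[\xi]=\int_{\Sigma_u}dv\,d^{d-2}y\,T_{v\mu}\xi^\mu$. The charges $P_u=Q[\partial_u]$ and $P_v=Q[\partial_v]$ are positive. Define
\begin{equation}
E_u(f)=\int_{\Sigma_u}f(y)\,T_{vv}\,,\qquad N_u(A)=-\int_{\Sigma_u}A^i(y)\,T_{vi}\,.
\end{equation}
Conservation of the stress tensor, integrated over $v$, gives
\begin{equation}\label{cont}
\partial_uE_u(f)=i[P_u,E_u(f)]=N_u(\nabla f)\,.
\end{equation}

The first result concerns the cut $v=\gamma(y)$ of $\Sigma_U$, with $\gamma$ smooth and bounded. Let $W(U,\gamma)$ be the region spacelike to the cut on the side of large $v$. In a CFT, or a relevant deformation of one, its full vacuum modular Hamiltonian is \cite{CTT}
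\begin{equation}\label{mod}
\widehat K(U,\gamma)=2\pi\int_{\Sigma_U}\big(v-\gamma(y)\big)\,T_{vv}\,.
\end{equation}
The term linear in $\gamma$ was found in \cite{FLPW}. Full modular Hamiltonians increase with the region: $W_1\subset W_2$ implies $\widehat K_1\le\widehat K_2$ (see \cite{Witten}). Applied to two cuts of one plane, this is the proof of the ANEC given in \cite{FLPW}.

The second result is the algebra on a single null plane of a CFT \cite{CS},
\begin{equation}\label{alg}
[E(f),E(g)]=0\,,\qquad [E(f),N(A)]=i\,E(A\cdot\nabla f)\,.
\end{equation}
It was derived there from microcausality, unitarity, the Ward identities, and the hypothesis that these commutators are again light-ray integrals of local operators. The first relation is studied independently in \cite{KKSZ}.

In a CFT, a conformal transformation takes the null plane to null infinity and $E$ to the calorimeter operator $\E(\vec n)$ \cite{HM}. We write $\E(f)=\int d\Omega\,f\,\E$, so that $\E(1)=P^0$ and $\E(\vec n)$ integrated against $\vec n$ gives $\vec P$. The $\E(f)$ commute with $P^\mu$. We can therefore work in the space $\mathcal H_q$ of states of momentum $(q,\vec0)$. There the $\E(f)$ commute with each other and, by the ANEC, are bounded by $q\sup|f|$.

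Now take $d=4$. The states of $\mathcal H_q$ created by $T_{\mu\nu}$ form a multiplet of spin 2. On it, $\E(\vec n)$ is diagonal in the helicity $h$ along $\vec n$, with eigenvalues $\frac{q}{4\pi}b_{|h|}$ given by \cite{HM,Hofman}
\begin{equation}\label{bh}
b_2=1-\frac{t_2}{3}-\frac{2t_4}{15}\,,\qquad b_1=b_2+\frac{t_2}{2}\,,\qquad b_0=b_2+\frac23(t_2+t_4)\,.
\end{equation}
The collider bounds are $b_h\ge0$. The anomalies obey $1-\frac ac=\frac{t_2}{6}+\frac{4t_4}{45}$, and $\mathcal N=1$ supersymmetry sets $t_4=0$.

Let $\epsilon_0$ be the normalized state of zero helicity along the 3-axis, and let $x=n_3$. In this state the flux is $\frac q{4\pi}\sum_hb_hA_h(x)$, where
\begin{equation}\label{Ah}
A_0=P_2(x)^2\,,\qquad A_1=3x^2(1-x^2)\,,\qquad A_2=\tfrac34(1-x^2)^2 .
\end{equation}
We will use its Legendre moments $\mu_\ell=\vev{\epsilon_0|\E(P_\ell)|\epsilon_0}/q$, which are
\begin{equation}\label{mu}
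\mu_2=\frac{2}{35}(b_0+b_1-2b_2)=\frac{7t_2+4t_4}{105}\,,\qquad \mu_4=\frac{4t_4}{105}\,.
\end{equation}
For a conserved current the flux is $\frac q{4\pi}[1+a_2(x^2-\frac13)]$, and the corresponding moment is $\frac{2}{15}a_2$.

\section{Cuts on two null planes}\label{transport}

In this section $d\ge3$, the theory need not be conformal, and we use only (\ref{mod}) and monotonicity. Other energy inequalities have been obtained from monotonicity in \cite{BCLR}. The new step here is to compare curved cuts that lie on different planes.

\subsection{Nested regions}

Requiring a point to be spacelike to every point of the cut gives
\begin{equation}
W(U,\gamma)=\Big\{u<U\,,\quad v>\gamma(y')-\frac{|y-y'|^2}{2(U-u)}\ \textrm{ for all }y'\Big\}.
\end{equation}
Take $U>0$, and suppose that two cuts satisfy
\begin{equation}\label{pair}
\gamma_U(y')-\gamma_0(y)\le\frac{|y-y'|^2}{2U}\qquad\textrm{for all }y,y' .
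\end{equation}
This says that no point of one cut is timelike to a point of the other. We claim that $W(0,\gamma_0)\subset W(U,\gamma_U)$. Let $(u,v,y)$ lie in the first region. For a given $y'$, set $y''=(Uy+|u|y')/(U+|u|)$. Then
\begin{equation}
v>\gamma_0(y'')-\frac{|y-y''|^2}{2|u|}\ge\gamma_U(y')-\frac{|y''-y'|^2}{2U}-\frac{|y-y''|^2}{2|u|}=\gamma_U(y')-\frac{|y-y'|^2}{2(U-u)}\,,
\end{equation}
which proves the claim.

The term $\int_{\Sigma_U}v\,T_{vv}$ in (\ref{mod}) is the charge of the boost $v\partial_v-(u-U)\partial_u$. It therefore exceeds the same term on $\Sigma_0$ by $UP_u$. Monotonicity now gives the operator inequality
\begin{equation}\label{finite}
E_U(\gamma_U)-E_0(\gamma_0)\ \le\ U\,P_u\qquad\textrm{whenever (\ref{pair}) holds.}
\end{equation}

\subsection{An averaged dominant energy condition}

Let $f$ be smooth, with $f$ and its derivatives bounded, and let $\kappa$ bound the norm of its Hessian. For $U\kappa<1$, Taylor's theorem and completing the square give
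\begin{equation}
f(y+z)-\frac{|z|^2}{2U}\le f(y)+\frac{U\,|\nabla f(y)|^2}{2(1-U\kappa)}\,.
\end{equation}
So (\ref{pair}) holds with $\gamma_U=f$ and with $\gamma_0$ equal to the right hand side. Dividing (\ref{finite}) by $U$, letting $U\to0$ and using (\ref{cont}), we get
\begin{equation}\label{X}
X_f\equiv P_u-N(\nabla f)+\tfrac12E\big(|\nabla f|^2\big)\ \ge\ 0\,.
\end{equation}
This is (\ref{main1}).

Replacing $f$ by $\lambda f$ and sending $\lambda\to\infty$ leaves $E(|\nabla f|^2)\ge0$. For $f=\Lambda^{-1}\varphi(y)\sin\Lambda y_1$ and $\Lambda\to\infty$, this becomes $E(\varphi^2)\ge0$. Thus (\ref{X}) contains the ANEC.

\subsection{How far can null energy move?}

Fix a state with finite momentum and $\vev{P_v}>0$. By the ANEC, $\rho_u(y)=\vev{\int dv\,T_{vv}}/\vev{P_v}$ is a probability distribution on the transverse plane. The Wasserstein distance $W_2(\rho_0,\rho_U)$ is the smallest root mean square value of $|y-y'|$ among joint distributions with these two marginals. Kantorovich duality (Theorem 5.10 of \cite{Villani}) states that
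\begin{equation}
\frac{W_2(\rho_0,\rho_U)^2}{2U}=\sup\Big(\int\gamma_U\,\rho_U-\int\gamma_0\,\rho_0\Big),
\end{equation}
where the supremum runs over bounded continuous pairs obeying exactly the condition (\ref{pair}). Convolving both functions with the same smooth kernel preserves (\ref{pair}), so smooth pairs suffice. Hence (\ref{finite}) says that
\begin{equation}\label{W2}
W_2(\rho_0,\rho_U)^2\le2U^2\,\frac{\vev{P_u}}{\vev{P_v}}\,.
\end{equation}

Suppose that the second moments are finite. By (\ref{cont}), the mean of $\rho_u$ moves with velocity $\vev{P_\perp}/\vev{P_v}$. The square of this displacement contributes additively to $W_2^2$. Subtracting it, the centered distributions $\tilde\rho_u$ obey
\begin{equation}\label{proper}
W_2(\tilde\rho_0,\tilde\rho_U)\le\frac{UM}{\vev{P_v}}\,,\qquad M^2=2\vev{P_u}\vev{P_v}-\vev{P_\perp}^2 .
\end{equation}
The right hand side is the proper time that the center of mass takes to go from one plane to the other.

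The constant is optimal. In a CFT, $\frac12E_U(y^2)$ is the charge of the conformal Killing vector $\frac12y^2\partial_v+(u-U)y^i\partial_i+(u-U)^2\partial_u$, so it equals $U^2P_u+O(U)$. By the triangle inequality, $W_2$ is at least the difference of the root mean square radii of the two distributions. The ratio of the two sides of (\ref{W2}) therefore tends to one as $U\to\infty$.

\subsection{Is this just the ANEC in disguise?}

One might suspect that $X_f$ is a positive superposition of ANEC operators, up to terms that vanish by conservation. To exclude this, we construct in $d\ge4$ a smooth, conserved, traceless tensor that obeys the ANEC on every light ray and violates (\ref{X}).

Let $T^{(0)}$ be the stress tensor of a free streaming massless gas with a Gaussian phase space density. It has finite charges, and $T^{(0)}_{kk}>0$ everywhere for every null $k$. Let $\chi\ge0$ be a smooth bump function that does not vanish identically on $\Sigma_0$. For $\omega>0$ define the covectors
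\begin{equation}
\zeta=dy_1+\omega\,du\,,\qquad m=\zeta+i\,dy_2\,,\qquad e=dv+\omega\,dy_1+\tfrac12\omega^2du\,.
\end{equation}
They satisfy $e^2=m^2=e\cdot m=e\cdot\zeta=0$ and $m\cdot\zeta=1$. The operator $D_\mu=e_\mu\,m\cdot\partial-m_\mu\,e\cdot\partial$ then obeys $\partial^\mu D_\mu=D^\mu D_\mu=0$. Therefore
\begin{equation}
T^{(1)}_{\mu\nu}=-\Lambda^{-2}\,{\rm Re}\,D_\mu D_\nu\big(\chi\,e^{i\Lambda\zeta\cdot x}\big)=\chi\,e_\mu e_\nu\cos(\Lambda\zeta\cdot x)+O(1/\Lambda)
\end{equation}
is conserved, traceless and compactly supported. We take $T=T^{(0)}+\varepsilon T^{(1)}$.

Normalize null vectors by $k^u+k^v=1$. The rays that meet the support of $\chi$ form a compact set, on which $\int T^{(0)}_{kk}$ has a positive minimum. As $\Lambda\to\infty$, the integral $\int T^{(1)}_{kk}$ tends to zero uniformly for $\zeta\cdot k$ bounded away from zero. If instead $\zeta\cdot k=0$, write $k=k^v(\partial_v+\theta^i\partial_i+\frac12\theta^2\partial_u)$. Then $\theta_1=-\frac12\omega\theta^2$, so $\theta^2\le4/\omega^2$ and
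\begin{equation}
e\cdot k=k^v\big(1-\tfrac14\omega^2\theta^2\big)\in[0,1]\,.
\end{equation}
By continuity, $|\int T^{(1)}_{kk}|\le2\sup_{\rm rays}\int\chi$ on all rays once $\Lambda$ is large. This bound does not depend on $\omega$. We can thus fix $\varepsilon>0$ so that, for every $\omega$, the ANEC holds for all large enough $\Lambda$.

Now take $f=-\Lambda^{-1}\varphi(y)\sin\Lambda y_1$, where $\varphi$ has compact support and equals one over the support of $\chi$. Averaging the oscillations, we find
\begin{equation}
\lim_{\Lambda\to\infty}X_f=P_u^{(0)}+\frac14\int_{\Sigma_0}\varphi^2\,T^{(0)}_{vv}-\frac{\varepsilon\omega}{2}\int_{\Sigma_0}\chi\,.
\end{equation}
This is negative for large $\omega$. As a condition on the stress tensor, (\ref{X}) is strictly stronger than the ANEC.

\section{A sum rule for the conformal collider}\label{sumrule}

We now specialize to CFTs and use (\ref{alg}). Together with (\ref{cont}) it gives
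\begin{equation}\label{dc}
[E(f),[P_u,E(f)]]=E\big(|\nabla f|^2\big)\,,\qquad X_f=e^{iE(f)}P_u\,e^{-iE(f)} .
\end{equation}
So $X_f$ is the supertranslated light-front Hamiltonian. It is manifestly a square, and the ANEC operator is a limit of squares, which is the kind of representation sought in \cite{Hofman}.

Conversely, (\ref{X}) gives half of (\ref{dc}) under a weaker assumption. Call the double commutator $Z$, and suppose only that $E(f)$ commutes with $Z$ and with the other $E$'s. Then
\begin{equation}
e^{-i\lambda E(f)}X_{\lambda f}\,e^{i\lambda E(f)}=P_u+\tfrac12\lambda^2\big(E(|\nabla f|^2)-Z\big),
\end{equation}
so positivity at large $\lambda$ implies $Z\le E(|\nabla f|^2)$. This is the direction that matters for the bounds below.

A double commutator with a Hamiltonian produces an energy weighted sum rule, as in the Thomas-Reiche-Kuhn rule of atomic physics. We will use the conformal Casimir in place of the Hamiltonian.

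\subsection{The double commutator of the Casimir}

Take $d=4$ and go to the collider frame. For a real function $f$ on the sphere, define
\begin{equation}\label{bracket}
[G]_f\equiv\tfrac12[\E(f),[G,\E(f)]]=\E(f)\,G\,\E(f)-\tfrac12\{\E(f)^2,G\}\,.
\end{equation}
We regard $f$ as a function of degree one on the cone of null vectors $n^\mu$, so that $P^\mu=\E(n^\mu)$. Rotations $\vec J$, boosts $\vec B$ and the dilatation $D$ send $\E(f)$ to $\E(f')$. Up to signs, $f'$ equals $\vec n\times\nabla f$, $\nabla f+f\vec n$ and $f$, respectively. Since the $\E$'s commute, for each such generator $G$ we have
\begin{equation}\label{sq}
[G]_f=0\,,\qquad [G^2]_f=\E(f')^2 .
\end{equation}

For the special conformal generators we claim that
\begin{equation}\label{Kf}
[K^\mu]_f=\E\big((\partial f)^2n^\mu-2f\,\partial^\mu f\big)\,.
\end{equation}
The right hand side is unchanged under $f\to f+n^2g$, so it does not depend on how $f$ is extended off the cone. On the section $(n^u,n^v,n^i)=(1,\frac12y^2,y^i)$ we may take $f$ independent of $n^v$. The $u$ component of the argument is then $|\nabla_yf|^2$. The conformal map to the null plane sends $K^u$ to a multiple of $P_u$, so this component of (\ref{Kf}) is (\ref{dc}), up to a constant that we check below. Lorentz covariance gives the other components. Taking instead $f$ independent of $n^0$, we find
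\begin{equation}
[K^0]_f=\E\big(f^2+|\nabla f|^2\big)\,,
\end{equation}
where $\nabla$ is now the gradient on the sphere.

The quadratic Casimir is $C=K^0P^0-K^iP^i+\vec J^{\,2}-\vec B^2-D^2$, plus a term linear in $D$ that drops out of $[C]_f$. On $\mathcal H_q$ we obtain
\begin{equation}\label{Cf}
[C]_f=q\,\E\big(f^2+|\nabla f|^2\big)+\E(\vec n\times\nabla f)^2-\E(\nabla f+f\vec n)^2-\E(f)^2 ,
\end{equation}
with squares of vectors summed over components. For $f=1$ this must vanish, because $C$ commutes with $P^0$. It does, which confirms the normalization of (\ref{Kf}).

\subsection{A positive operator}

A primary $X$ of dimension $\Delta$ and spins $(j,\bar\jmath)$ has $C=\Delta(\Delta-4)+2j(j+1)+2\bar\jmath(\bar\jmath+1)$. We call $S=j+\bar\jmath$ its spin and $\tau=\Delta-S$ its twist. It creates states in $\mathcal H_q$ with angular momenta $|j-\bar\jmath|\le s\le S$. Unitarity requires $\tau\ge2$ if $j\bar\jmath\ne0$, and $\tau\ge1$ otherwise \cite{Mack}.

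Consider the operator $\mathcal D=C+4-2\vec J^{\,2}$ on $\mathcal H_q$. Its eigenvalues are
\begin{equation}\label{delta}
\delta_{X,s}=(\tau-2)(\tau+2S-2)+(j-\bar\jmath)^2+2\big[S(S+1)-s(s+1)\big].
\end{equation}
If $j\bar\jmath\ne0$, each term is non-negative. If $j\bar\jmath=0$, then $s=S$ and $\delta=(\Delta-2)^2$. Hence $\mathcal D\ge0$. It vanishes on the states created by $T_{\mu\nu}$, and by any other symmetric conserved current.

Let $\psi$ be a normalized state with $\mathcal D\psi=0$, and let $\Pi_{X,s}$ be the projector on angular momentum $s$ in the multiplet of $X$. From (\ref{bracket}), (\ref{sq}) and (\ref{Cf}),
\begin{align}
\sum_{X,s}\delta_{X,s}\,\|\Pi_{X,s}\E(f)\psi\|^2={}&q\,\vev{\E(f^2+|\nabla f|^2)}_\psi\nonumber\\
&-\vev{\E(\vec n\times\nabla f)^2+\E(\nabla f+f\vec n)^2+\E(f)^2}_\psi\,.\label{master}
\end{align}
Only operators in the OPE of $T$ with the source of $\psi$ contribute. Every term on the left is non-negative, and the right hand side is at most its first line, which is an energy one point function.

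\subsection{The sum rule for the multipoles}

Let the source create a multiplet $V$ of angular momentum $s_0$, on which $\mathcal D=\delta_V$. Choose real spherical harmonics with $\sum_mf_m(\vec n)f_m(\vec n')=P_\ell(\vec n\cdot\vec n')$ and $f_0=P_\ell(x)$. With $\E_m=\E(f_m)/q$, define
\begin{equation}
p_{X,s}=\frac1{\dim V}\sum_{\epsilon,m}\|\Pi_{X,s}\E_m\epsilon\|^2\,,\qquad w_s=\sum_Xp_{X,s}\,,\qquad c_\ell=\sum_sw_s\,,
\end{equation}
where $\epsilon$ runs over an orthonormal basis of $V$. The $c_\ell\ge0$ are the Legendre moments of the unpolarized energy two point function, with $c_0=1$ and $c_1=0$. Their expansion in conformal blocks and their positivity properties are studied in \cite{MMWX,BBHPZ,RRS}.

Write $L=\ell(\ell+1)$. We need three sums over $m$. The first two are
\begin{equation}
\sum_m\big(f_m^2+|\nabla f_m|^2\big)=1+L\,,\qquad \sum_m\E(\vec n\times\nabla f_m)^2=L\sum_m\E(f_m)^2 .
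\end{equation}
For the third, split $\vec nf_m=\vec Y_++\vec Y_-$ into harmonics of degree $\ell\pm1$. These carry fractions $\frac{\ell+1}{2\ell+1}$ and $\frac{\ell}{2\ell+1}$ of the norm, and $\nabla f_m=-\ell\,\vec Y_++(\ell+1)\vec Y_-$. So $\nabla f_m+f_m\vec n=(1-\ell)\vec Y_++(\ell+2)\vec Y_-$. Summing $[\mathcal D]_{f_m}$ over $m$ and averaging over $V$ gives
\begin{equation}\label{rule}
\sum_{X,s}(\delta_{X,s}-\delta_V)\,p_{X,s}=(1+L)(1-c_\ell)-\frac{(\ell+1)(\ell-1)^2c_{\ell+1}+\ell(\ell+2)^2c_{\ell-1}}{2\ell+1}\,.
\end{equation}
The same computation with $\vec J^{\,2}$ in place of $\mathcal D$ gives
\begin{equation}\label{spin}
\sum_s\big[s(s+1)-s_0(s_0+1)-L\big]\,w_s=0\,.
\end{equation}
These relations are in the spirit of the superconvergence and dispersive sum rules of \cite{KKSZ,CMRS}. What we need from (\ref{rule}) is that, for $\delta_V=0$, it has a definite sign term by term and a fixed number on the right.

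Let us check it in free theories. A bilinear source creates two back to back particles, so $c_\ell$ is 1 for even $\ell$ and 0 for odd $\ell$. The right hand side of (\ref{rule}) then vanishes for all $\ell$. For even $\ell$, $\E_m$ only changes the angular wave function of the pair. Starting from $T_{\mu\nu}$, we reach conserved currents and $\phi^2$, all with $\delta=0$. Starting from the square of the self-dual Maxwell field, which has $\delta_V=4$, we reach the twist two operators with $j-\bar\jmath=2$. By (\ref{delta}) these also have $\delta=4$. The left hand side vanishes in both cases.

\section{Bounds on $a/c$ from the spin 4 twist}\label{bounds}

The strategy is simple. An anisotropic one point function forces both $c_2$ and the weight $w_4$ to be large. The sum rule then leaves little room for the operators in $w_4$ to have large $\delta$.

\subsection{A consequence of commutativity}

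We first bound $c_\ell$ and $w_{s_0}$ from below in terms of the one point function. Relations of this kind between one and two point functions go back to \cite{Zhib}, and are treated systematically in \cite{RRS}.

Let $\ell\le2s_0$ be even. Let $\mathsf S_m$ be the Hermitian tensor operators of rank $\ell$ on $V$, normalized by $\sum_m\mathsf S_m^2=1$. Their matrix elements are Clebsch-Gordan coefficients. The map $\epsilon\mapsto\sum_m\mathsf S_m\epsilon\otimes f_m$ is an isometry onto the part of $V\otimes\{f_m\}$ with angular momentum $s_0$. Therefore
\begin{equation}\label{ws0}
w_{s_0}=\frac1{\dim V}\sum_\epsilon\Big\|\sum_m\E_m\mathsf S_m\epsilon\Big\|^2=\frac1{\dim V}\int{\rm Tr}\big[\pi(d\theta)\,(\theta\cdot\mathsf S)^2\big].
\end{equation}
Here $\pi$ is the joint spectral measure of the commuting operators $\E_m$, projected on $V$. Replacing $(\theta\cdot\mathsf S)^2$ by $|\theta|^2$ in this formula gives $c_\ell$. So $w_{s_0}\le\nu\,c_\ell$, where $\nu$ is the maximum of $\|\theta\cdot\mathsf S\|^2$ over unit vectors $\theta$.

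For $s_0=1$ or $2$, the $\mathsf S_m$ are real symmetric matrices acting on vectors or on traceless symmetric tensors. Thus $\nu$ is the maximum of $\sum_m(\epsilon\cdot\mathsf S_m\epsilon)^2$ over real unit $\epsilon$. This is a quartic rotational invariant, and in both cases the only such invariant is $|\epsilon|^4$. We may therefore evaluate it on $\epsilon_0$, where only $m=0$ contributes:
\begin{equation}
\nu=\vev{s_0,0;\ell,0|s_0,0}^2=\begin{cases}2/7\,,&s_0=2,\ \ell=2,4\,,\\ 2/5\,,&s_0=1,\ \ell=2\,.\end{cases}
\end{equation}
By the Wigner-Eckart theorem, the projection of $\E_m$ on $V$ is $\pm\mu_\ell\,\mathsf S_m/\sqrt\nu$. The source itself thus contributes $\mu_\ell^2/\nu$ to $w_{s_0}$. We conclude that
\begin{equation}\label{comm}
\mu_\ell^2/\nu\ \le\ w_{s_0}\ \le\ \nu\,c_\ell\,.
\end{equation}

\subsection{General theories}

Take the stress tensor as the source, and $\ell=2$. Equations (\ref{spin}) and (\ref{comm}) give
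\begin{equation}\label{w4}
w_4=\tfrac32w_0+\tfrac54w_1+\tfrac34w_2\ \ge\ \tfrac{21}{8}\mu_2^2\,,\qquad c_2\ge\tfrac{49}{4}\mu_2^2\,.
\end{equation}
Only operators with $S\ge4$ contribute to $w_4$. If $w_4=0$, then $\mu_2=0$ and the bounds below hold with $\bar\delta=\infty$. Otherwise we define
\begin{equation}\label{dbar}
\bar\delta=\frac{1}{w_4}\sum_X\delta_{X,4}\,p_{X,4}\,.
\end{equation}
Dropping the other non-negative terms in (\ref{rule}), we have
\begin{equation}\label{key}
\bar\delta\,w_4\le7(1-c_2)\,.
\end{equation}
Inserting (\ref{w4}) gives $\frac{49}{4}\mu_2^2\,(1+\frac{3}{98}\bar\delta)\le1$. With $\sigma$ as in (\ref{main2}), this is $|\mu_2|\le\frac27\sigma$, or
\begin{equation}\label{t2b}
|7t_2+4t_4|\le30\,\sigma\,.
\end{equation}
Free scalars and free vectors saturate this with $\sigma=1$. From (\ref{bh}) and (\ref{mu}) we have the identities
\begin{equation}
\frac ac=\frac89-\frac{35}{18}\mu_2+\frac{b_2}{9}=\frac{37}{36}-\frac{175}{72}\mu_2-\frac{b_1}{36}\,.
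\end{equation}
Since $b_1,b_2\ge0$, the window (\ref{main2}) follows.

The unknown weights in (\ref{dbar}) can be removed, since an average is at least as large as its smallest term. By (\ref{delta}), the operators that contribute are of three types:
\begin{itemize}
\item Symmetric traceless operators of spin 4 have $\delta_{X,4}=(\tau-2)(\tau+6)$.
\item Operators with $S=4$ and $j\ne\bar\jmath$ have $\delta_{X,4}=(\tau-2)(\tau+6)+(j-\bar\jmath)^2$. Unitarity makes this at least 1.
\item Operators with $S\ge5$ must have $j\bar\jmath\neq0$ in order to contain $s=4$. They have $\delta_{X,4}\ge20$.
\end{itemize}
This proves the two lower bounds on $\bar\delta$ quoted below (\ref{main3}). In particular, both ends of the window move inward as soon as $\tau_4>2$. The obstruction met in \cite{CC} was the possibility that the coupling to the leading spin 4 operator vanishes. It causes no trouble here: by (\ref{w4}), some operator of spin at least 4 must then carry the weight.

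The other parameters are bounded in the same way. For $\ell=4$, equation (\ref{spin}) reads $4w_5+16w_6=20w_2+14w_3+6w_4$. Hence $w_5+w_6\ge\frac54w_2\ge\frac{35}{8}\mu_4^2$, while $c_4\ge\frac{49}{4}\mu_4^2$. The right hand side of (\ref{rule}) is at most $21(1-c_4)$. If $\bar\delta'$ is the average of $\delta$ over the channels $s=5,6$, we get
\begin{equation}\label{t4b}
|t_4|\le\frac{15}{2}\,\sigma'\,,\qquad\sigma'=\Big(1+\frac{5\bar\delta'}{294}\Big)^{-1/2}.
\end{equation}
Since $1-\frac ac=\frac52\mu_2-\frac16\mu_4$, it follows that $|1-\frac ac|\le\frac57\sigma+\frac1{21}\sigma'$.

For a conserved current and $\ell=2$, we have $4w_3=6w_1+2w_2$. Hence $w_3\ge\frac{15}{4}\mu_2^2$ and $c_2\ge\frac{25}{4}\mu_2^2$, now with $\mu_2=\frac2{15}a_2$. If $\bar\delta_J$ is the average over the $s=3$ channel of the $T\times J$ OPE, then
\begin{equation}\label{a2b}
|a_2|\le3\Big(1+\frac{3\bar\delta_J}{35}\Big)^{-1/2}.
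\end{equation}
This sharpens the bound $a_2\le3$ of \cite{HM}. For the $SU(2)$ R current of an $\mathcal N=2$ theory, $a_2=6(1-\frac ac)$ \cite{Hofman}, so it also sharpens $\frac ac\ge\frac12$.

\subsection{Supersymmetric theories}

With $\mathcal N=1$ supersymmetry we have $\mu_2=\frac25(1-\frac ac)$, and we can do better than (\ref{w4}).

First, the supercharges commute with $\E(f)$. Indeed, the variation of $T_{\mu\nu}$ is proportional to $\eta\,\sigma_{\rho(\mu}\partial^\rho S_{\nu)}$, where $S_\nu$ is the supercurrent. On the null plane, the supercharge that squares to $P_v$ has $\eta\,\sigma_{iv}=0$. It therefore changes $T_{vv}$ by a total $v$ derivative and commutes with $E(f)$. The conformal map takes it to one component of the Poincar\'e supercharge of the collider frame, and Lorentz covariance gives the others.

At rest, the supercharges are two fermionic oscillators. So $\mathcal H_q=\mathcal F\otimes\mathcal H'$, where the Fock space $\mathcal F$ has angular momenta $0,\frac12,0$, and the $\E(f)$ act only on $\mathcal H'$. The supercurrent multiplet, with angular momenta $2,\frac32,\frac32,1$, is $\mathcal F\otimes V'$, where $V'\subset\mathcal H'$ has angular momentum $\frac32$.

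We can now repeat the previous analysis in $\mathcal H'$ with source $V'$. Call the weights $w'_s$, for $s=\frac12,\dots,\frac72$. The unpolarized stress tensor ensemble restricts to the unpolarized ensemble on $V'$, so $c_2$ is the same in both descriptions.

On $V'$, the matrix $\theta\cdot\mathsf S$ is traceless and even under time reversal, so Kramers degeneracy makes its eigenvalues $(\alpha,\alpha,-\alpha,-\alpha)$. Its square is therefore $|\theta|^2/5$, and (\ref{ws0}) becomes the equality $w'_{3/2}=c_2/5$. The helicity 2 state of the stress tensor is $|\frac12\rangle\otimes|\frac32\rangle$. On it, $\E_0$ has expectation value $-\mu_2$, since the diagonal elements of $\E_0$ are proportional to $3h^2-6$. The projection of $\E_m$ on $V'$ is thus $\pm\sqrt5\,\mu_2\mathsf S_m$, and $V'$ contributes $5\mu_2^2$ to $w'_{3/2}$. Hence
\begin{equation}\label{c2susy}
c_2\ge25\mu_2^2=4\Big(1-\frac ac\Big)^2 .
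\end{equation}

Next, (\ref{spin}) reads $6w'_{7/2}=9w'_{1/2}+6w'_{3/2}+w'_{5/2}$. Using $\sum_sw'_s=c_2$ and $w'_{3/2}=c_2/5$, we find $7w'_{7/2}=2c_2+8w'_{1/2}$. To relate this to $w_4$, act on the helicity 2 state with the highest weight harmonic. The result has maximal angular momentum in both descriptions. Its squared norm is $\frac59w_4$ in the first and $\frac48w'_{7/2}$ in the second. Therefore
\begin{equation}\label{w4susy}
w_4=\tfrac9{10}\,w'_{7/2}\ge\tfrac{9}{35}\,c_2\,.
\end{equation}
Inserting this in (\ref{key}) gives $c_2\,(1+\frac{9}{245}\bar\delta)\le1$. Together with (\ref{c2susy}), this is (\ref{main3}).

For orientation, if all spin 4 primaries in $T\times T$ have twist at least $\tau$, the windows for $a/c$ are as follows (rounded outward).
\begin{center}
\begin{tabular}{c|c|c}
$\tau$ & any CFT & $\mathcal N=1$\\ \hline
2 & $[0.333,\ 1.723]$ & $[0.500,\ 1.500]$\\
3 & $[0.396,\ 1.643]$ & $[0.566,\ 1.434]$\\
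4 & $[0.451,\ 1.575]$ & $[0.620,\ 1.380]$
\end{tabular}
\end{center}

\subsection{Couplings to heavy scalars}

Let $\mathcal O$ run over orthonormal scalar primaries. Rotational invariance fixes
\begin{equation}
\vev{\mathcal O|\E(\vec n)|\epsilon}=\frac{q}{4\pi}\,\beta_{\mathcal O}\;\epsilon_0(\vec n)\cdot\epsilon\,,
\end{equation}
where $\epsilon_0(\vec n)$ has zero helicity along $\vec n$, and $\beta_{\mathcal O}$ is proportional to the $TT\mathcal O$ OPE coefficient. Imposing the ANEC on superpositions of these states gives the interference bound of \cite{CMT},
\begin{equation}\label{cmt}
\sum_{\mathcal O}|\beta_{\mathcal O}|^2\le b_0\,.
\end{equation}

Now use (\ref{master}) with $\psi=\epsilon_0$ and $f=P_2(x)$. A scalar has $\delta=(\Delta-2)^2$ and $\vev{\mathcal O|\E(P_2)|\epsilon_0}=q\beta_{\mathcal O}/5$. Also $f^2+|\nabla f|^2=\frac14(1+30x^2-27x^4)$. The angular averages of this function against $A_0,A_1,A_2$ of (\ref{Ah}) are $\frac9{35},\frac{26}{35},\frac25$. Dropping the second line of (\ref{master}), we get
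\begin{equation}\label{scalars}
\sum_{\mathcal O}(\Delta_{\mathcal O}-2)^2\,|\beta_{\mathcal O}|^2\le\frac{45b_0+130b_1+70b_2}{7}=35+\frac{8}{21}(5t_2-t_4)\,.
\end{equation}
For heavy scalars this is stronger than (\ref{cmt}) by a factor of order $\Delta^2$. When $t_2=t_4=0$, it is the better bound on a single scalar as soon as $\Delta>2+\sqrt{35}\approx7.9$. At large $N$ with a large gap these couplings are known to be suppressed \cite{MP}, but (\ref{scalars}) assumes neither.

\subsection{General remarks about theories with a gravity dual}

Let $w_4^<$ be the part of $w_4$ carried by operators with $\delta_{X,4}<\Lambda$. The sum rule gives $\Lambda(w_4-w_4^<)\le7$. In an $\mathcal N=1$ theory, (\ref{c2susy}) and (\ref{w4susy}) then imply
\begin{equation}\label{gap}
\Big(1-\frac ac\Big)^2\le\frac{35}{36}\Big(w_4^<+\frac7\Lambda\Big)\qquad\textrm{for every }\Lambda>0\,.
\end{equation}
This holds at any value of $c$, whatever light operators of spin below 4 are present.

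In a holographic theory, the light operators of spin at least 4 are multi-trace, and their weight $w_4^<$ is suppressed at large $N$. Taking $\Lambda\sim\Delta_{\rm gap}^2$, we see the Gauss-Bonnet window of \cite{Hofman} close as the gap grows. In that limit (\ref{gap}) gives only $|a-c|/c\lesssim\Delta_{\rm gap}^{-1}$, which is weaker than the large $N$ results of \cite{CEMZ,AHKT,CLPS}. What it adds is an exact inequality at finite $N$.

\section{Discussion}\label{disc}

We have seen that causality constrains how null energy moves, in addition to its sign. The condition that two cuts on different null planes be causally disconnected is the constraint in Kantorovich duality. As a result, monotonicity of modular Hamiltonians becomes the speed limit (\ref{proper}), and its infinitesimal form (\ref{X}) is strictly stronger than the ANEC. Optimal transport has also been used to characterize the classical null energy condition \cite{CMM}. There the transport runs along the generators of one null hypersurface, while here it runs across them.

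In a CFT the same structure gives the sum rule (\ref{rule}). Its terms measure how far each exchanged operator is from a conserved current. This is why it is compatible with free theories sitting on the collider bounds, and why it excludes interacting theories from an explicit neighborhood of the ends of (\ref{windows}).

Let us be clear about what we have not shown. The results of sections \ref{sumrule} and \ref{bounds} rest on the algebra (\ref{alg}), and so on the hypothesis used to derive it in \cite{CS}. We do not claim that (\ref{main2}) and (\ref{main3}) are optimal for $\bar\delta>0$. When the coefficients $\lambda_{TT\mathcal O_4}$ are known, the bounds of \cite{CC} use information that ours do not, and the two can be imposed together. Finally, for small $\bar\delta$ and $\bar\delta'$, (\ref{t2b}) and (\ref{t4b}) cut off the scalar and vector corners of the triangle $b_h\ge0$, but they leave the fermion corner in place.

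It would be interesting to combine (\ref{master}), for all $f$ and all polarizations, with the full set of positivity conditions of \cite{BBHPZ,RRS}. That would show how much more of the triangle a twist gap removes. It would also be useful to know whether (\ref{main1}) survives when $\nabla f$ is replaced by a vector field with non-zero curl, since our argument does not reach that case.

\end{document}
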